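\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\T}{{\sf T}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\one}{\mathbf 1}

\title{Gaussian approximation of Roy's largest root\\ up to the Tracy--Widom threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Xu and Zhou [\emph{Bernoulli} \textbf{24} (2018) 1787--1833] approximated the normalized spectral error of a sample covariance matrix by a Gaussian maximum, in dimension $d$ up to about $n^{1/9}$. The sharpest central limit theorems for maxima extend this to $n^{1/3}$. We show that the correct exponent is $3/7$. For every sub-Gaussian population, the Gaussian approximation and the multiplier bootstrap have Kolmogorov error at most $d^{7/6}n^{-1/2}$, up to logarithms. For normal data, the Gaussian approximation fails once $d$ is of order $n^{3/7}$. Bounds are also given for the sparse statistic. The main tool is a new anti-concentration inequality: up to a logarithm, the norm of a centered Gaussian matrix with arbitrary covariance is never more concentrated than that of the Gaussian orthogonal ensemble.
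\end{abstract}

\section{Introduction}

The extreme eigenvalues of a sample covariance matrix are used in principal component analysis and in the classical tests of covariance structure. When the dimension $d$ is fixed, they fluctuate like the eigenvalues of a Gaussian matrix determined by the fourth moments of the data. When $d$ is large and the data are normal, they follow the Tracy--Widom law \cite{Joh,ElK}, and universality extends this calibration to data with independent components \cite{ZJY}. Without such structure one relies on Gaussian approximation and the bootstrap. The question is then how large $d$ may be.

Let $X_1,\dots,X_n$ be independent copies of a centered vector $X\in\R^d$ with positive definite covariance $\Sigma$, and let $\hat\Sigma=n^{-1}\sum_iX_iX_i^\T$. Han, Xu and Zhou \cite{HXZ} studied
\[
\hat Q_{\max}=\sup_{\|v\|_2=1,\ \|v\|_0\le s}\bigg|\frac{\sqrt n\,v^\T(\hat\Sigma-\Sigma)v}{v^\T\Sigma v}\bigg| ,
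\]
which for $s=d$ is Roy's largest root statistic $\sqrt n\,\|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I_d\|$. Put $k=s\log(ed/s)$. For sub-Gaussian data, their main theorem bounds the Kolmogorov distance to a Gaussian maximum by $k^{9/8}n^{-1/8}$, up to logarithms.

Their proof discretizes the supremum and applies a central limit theorem for maxima, so it benefits from later theorems of that kind. With \cite{CCKK22} it covers $k^5\ll n$. After the advances of Gao and Zhang \cite{GZ} and Lopes and Masini \cite{LM}, the best such theorem is that of Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26}. If the variances of the summands are bounded away from zero, it gives the rate $k^{3/2}n^{-1/2}$ up to logarithms, and hence $d\ll n^{1/3}$ for Roy's statistic. This is the best earlier bound known to us, and for general maxima it is sharp up to logarithms. Results aimed directly at the spectral norm \cite{LEM,Lop,Gie} require decaying eigenvalues or a small effective rank, and do not reach this range when $\Sigma=I_d$.

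We show that the maximum eigenvalue behaves better than a general maximum. For $s=d$ the error is at most $d^{7/6}n^{-1/2}$ up to logarithms, and neither exponent can be improved. No independence of coordinates, variance lower bound or condition on the spectrum of $\Sigma$ is needed. In particular, the approximation holds for $n^{1/3}\ll d\ll n^{3/7}$, up to logarithms, where a Wishart matrix and its Gaussian counterpart are asymptotically singular \cite{BDER}.

There are two by-products. The first is a density bound for the norm of an arbitrary centered Gaussian matrix. The second answers a question in \cite[Section 3]{HXZ} on the range of validity of the multiplier bootstrap for extreme eigenvalues. Simulations there suggested that $d$ could be almost linear in $n$. The asymptotic answer is again $n^{3/7}$, up to logarithms.

\subsection{Notation}

We write $|x|$ for the Euclidean norm, $\|A\|$ for the spectral norm, $\one$ for the vector of ones, and $\partial_y$ for the derivative in direction $y$. Relative entropy is denoted by $\KL$, and the Kolmogorov distance by $d_{\rm K}$. The concentration function of a real random variable $V$ is
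\[
\cL(V,\delta)=\sup_t\P(t\le V\le t+\delta).
\]
The letters $c,C$ denote positive absolute constants, and $C_K$ depends only on the constant $K$ below. Their values may change from line to line. Throughout, $n\ge4$.

\subsection{Structure of the paper}

Section \ref{sec:main} states the main results and the two tools behind them. Section \ref{sec:app} treats extreme eigenvalues, and Section \ref{sec:disc} lists what remains open. The proofs are in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

We work under the assumptions of \cite{HXZ}.

\begin{assumption}\label{as}
The $X_i=\Sigma^{1/2}U_i$ are i.i.d., where $U_i$ is distributed as a vector $U$ with $\E U=0$, $\E UU^\T=I_d$ and $\sup_{|v|=1}\|v^\T U\|_{\psi_2}\le K$.
\end{assumption}

Put $W=n^{-1/2}\sum_i(U_iU_i^\T-I_d)$, and let $G$ be the centered Gaussian symmetric matrix whose entries have the same covariances as those of $W$. For $J\subset\{1,\dots,d\}$ with $|J|=s$, let $A_J$ be the compression of a symmetric matrix $A$ to the subspace $E_J=\Sigma^{1/2}\R^J$, and set $\|A\|_{(s)}=\max_J\|A_J\|$. Then $\hat Q_{\max}=\|W\|_{(s)}$. Its Gaussian counterpart is $G_{\max}=\|G\|_{(s)}$.

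\begin{theorem}\label{thm:main}
Let Assumption \ref{as} hold and $2\le s\le d$. If $s=d$, then
\begin{equation}\label{eq:roy}
d_{\rm K}(\hat Q_{\max},G_{\max})\le C_K\,\frac{d^{7/6}\log^6n}{\sqrt n}.
\end{equation}
More generally, if $s\ge d/2$, then
\begin{equation}\label{eq:dense}
d_{\rm K}(\hat Q_{\max},G_{\max})\le C_K\,\frac{d^{7/6}\min\{d-s+1,\sqrt d\}^{2/3}\log^6n}{\sqrt n}.
\end{equation}
For every $2\le s\le d$,
\begin{equation}\label{eq:sparse}
d_{\rm K}(\hat Q_{\max},G_{\max})\le C_K\bigg\{\frac{s^3\log^5(ed/s)}{n}\bigg\}^{1/4}\log^6n .
\end{equation}
\end{theorem}

Three comments are in order. First, \eqref{eq:dense} improves on the power $d^{3/2}$ obtainable from \cite{CCKK26} when $d-s\ll\sqrt d$, and matches it for the remaining $s\ge d/2$. Secondly, the restricted condition number of $\Sigma$, which enters the bound of \cite{HXZ}, has disappeared. Thirdly, \eqref{eq:sparse} gives consistency for $s^3\ll n$, up to logarithms, with no variance assumption. If ${\rm Var}\{(v^\T U)^2\}$ is bounded below over unit vectors $v$, then \cite{CCKK26} gives a faster rate than \eqref{eq:sparse}.

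The proof has two ingredients. The first is the following inequality. Write $\|A\|_+=\max\{\lambda_{\max}(A),-\lambda_{\min}(A)/2\}$.

\begin{theorem}[Anti-concentration]\label{thm:anti}
Let $G_1,\dots,G_M$ be jointly Gaussian, centered, symmetric $s\times s$ matrices, not all zero, with arbitrary joint covariance. Put $F=\max_J\|G_J\|$ and $L=\log(2M)$. Then $\log F$ has a density bounded by
\[
C\big\{L+(sL\log 2s)^{2/3}\big\}.
\]
The same holds with $\|\cdot\|_+$ in place of $\|\cdot\|$.
\end{theorem}

For $M=1$ the bound is $C(s\log2s)^{2/3}$. The Gaussian orthogonal ensemble (GOE) shows that $s^{2/3}$ is necessary. For $s=1$ the theorem recovers, up to a constant, the scale-free density bound of Vijaykumar \cite{Vij}. Applying that bound to a net of the sphere would give order $s$ in place of $s^{2/3}$.

Here is the idea for $M=1$. Up to logarithms, the Lanczos algorithm finds $\|G_1\|$ to relative accuracy $\epsilon$ with $\epsilon^{-1/2}$ matrix--vector products \cite{KW}. It therefore reads only $m=s\epsilon^{-1/2}$ Gaussian coordinates. Multiplying $G_1$ by $1+\epsilon$ changes their law by about $\epsilon\sqrt m$ in total variation, which is small when $\epsilon\ll s^{-2/3}$. Bounding sensitivity by the square root of a query count is an idea of O'Donnell and Servedio \cite{OS}. An entropy version appears in \cite{DM}, and the use of such perturbations to bound fluctuations from below is developed in \cite{Cha}.

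The second ingredient bounds the Kolmogorov distance by a concentration function.

\begin{lemma}[Comparison inequality]\label{lem:comp}
Let $(Y_i,\Xi_i)$, $i\le n$, be i.i.d.\ pairs with $Y_i\in\R^p$, $\E(Y_i\mid\Xi_i)=0$ and $\max_j\|Y_{ij}\|_{\psi_1}\le B$. Suppose that $\Gamma={\rm Cov}(Y_1)$ has rank at most $N$. Let $Z\sim N(0,\Gamma)$, $S=n^{-1/2}\sum_iY_i$, $\ell=\log(pn)$ and
\[
\delta=C_0B\log^2n\,\bigg[\frac{\ell}{\sqrt n}+\min\bigg\{\Big(\frac{N\log n}{n}\Big)^{1/2},\Big(\frac \ell n\Big)^{1/4}\bigg\}\bigg],
\]
where $C_0$ is a large absolute constant. With probability at least $1-1/n$,
\[
\sup_t\Big|\P\big(\max_jS_j\le t\mid\Xi_1,\dots,\Xi_n\big)-\P\big(\max_jZ_j\le t\big)\Big|\le C\,\cL\big(\max_jZ_j,\delta\big)+\frac Cn .
\]
\end{lemma}

Constant $\Xi_i$ give an unconditional bound. The technique of controlling derivatives through Gaussian estimates that ignore the covariance comes from \cite{GZ,LM,CCKK26}. In particular, our quantity $\Theta_m$ below is a relative of the facet sensitivity of \cite{LM}, and logistic smoothing is used in \cite{CCKK26}. The bounds in those papers have the anti-concentration of a general maximum built in. We need the form above in order to insert Theorem \ref{thm:anti}.

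The lemma also covers the multiplier bootstrap. Let $\xi_1,\dots,\xi_n$ be standard normal variables, independent of each other and of the data. As in \cite{HXZ}, put
\[
W^*=n^{-1/2}\sum_i\xi_i(U_iU_i^\T-I_d),\qquad \hat B_{\max}=\|W^*\|_{(s)} .
\]

\begin{theorem}\label{thm:boot}
Under the conditions of Theorem \ref{thm:main}, with probability at least $1-1/n$, the bounds \eqref{eq:roy}--\eqref{eq:sparse} also hold for
\[
\sup_t\big|\P(\hat Q_{\max}\le t)-\P(\hat B_{\max}\le t\mid X_1,\dots,X_n)\big| .
\]
\end{theorem}

The next result shows that \eqref{eq:roy} is sharp up to logarithms.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $s=d$.
\begin{enumerate}
\item[(i)] Let $U\sim N(0,I_d)$, $d\to\infty$ and $d=o(n)$. If $n=O(d^{7/3})$, then $d_{\rm K}(\hat Q_{\max},G_{\max})$ is eventually bounded away from zero. If $n=o(d^{7/3})$, it tends to one.
\item[(ii)] For $d=2$ and all large $n$, there is a law of $U$ with $K\le C$ for which $d_{\rm K}(\hat Q_{\max},G_{\max})\ge cn^{-1/2}\log n$.
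\end{enumerate}
\end{theorem}

Thus a bound of the form $d^an^{-b}$ times logarithms must have $b\le1/2$ and $a\ge7b/3$. Moreover, the logarithm in \eqref{eq:roy} cannot be removed entirely.

\begin{remark}
The condition $s\ge2$ is necessary. Take $d=1$ and a symmetric $U$ such that $U^2$ equals $0,1,2$ with probabilities $1/(2n),1-1/n,1/(2n)$. Then $\P(\hat Q_{\max}=0)\ge1/4$, while $G_{\max}$ has no atom. So for $s=1$ any such theorem, including that of \cite{HXZ}, needs a variance lower bound.
\end{remark}

\section{Application: bootstrap inference on extreme eigenvalues}\label{sec:app}

Suppose that $\Sigma=\sigma^2I_d$, so that all population eigenvalues are tied and $W=\sqrt n(\hat\Sigma/\sigma^2-I_d)$. For $\lambda\in\{\lambda_{\max},\lambda_{\min}\}$, put
\[
\rho(\lambda)=\sup_t\big|\P\{\lambda(W)\le t\}-\P\{\lambda(W^*)\le t\mid X_1,\dots,X_n\}\big| .
\]
Theorem 3.1 of \cite{HXZ} concerns the consistency of this bootstrap for $d=o(n^{1/9})$.

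\begin{theorem}\label{thm:app}
Let Assumption \ref{as} hold with $K$ fixed, and let $d\to\infty$.
\begin{enumerate}
\item[(i)] If $d^{7/3}\log^{12}n=o(n)$, then $\rho(\lambda_{\max})+\rho(\lambda_{\min})\to0$ in probability.
\item[(ii)] If the data are normal, $d=o(n)$ and $n=O(d^{7/3})$, then $\rho(\lambda_{\max})+\rho(\lambda_{\min})$ is eventually bounded below by a positive constant.
\end{enumerate}
\end{theorem}

The failure in (ii) has a simple cause. Skewness moves both edges of the spectrum of $W$ to the right by $d/\sqrt n$, and symmetric multipliers cannot reproduce this. The shift becomes visible when it reaches the Tracy--Widom scale $d^{-1/6}$.

\section{Discussion}\label{sec:disc}

For Roy's statistic, the worst sub-Gaussian population has the same dimension threshold as the normal one, up to logarithms. Two questions are not settled here. We do not know whether $d^{7/3}=o(n)$ is sufficient without the factor $\log^{12}n$. We also have no matching lower bound for $s<d$, so the best power of $s$ for the sparse statistic remains open.

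\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the main results}

\subsubsection{Proof of Theorems \ref{thm:main} and \ref{thm:boot}}

We discretize, apply Lemma \ref{lem:comp}, and then bound the concentration function.

\textbf{Step I.} For each $J$ take a $(1/n)$-net of the unit sphere of $E_J$ with at most $(1+2n)^s$ points. Let $\N$ be their union, and put $\|A\|_\N=\max_{u\in\N}|u^\T Au|$. Then
\begin{equation}\label{eq:net}
(1-2/n)\|A\|_{(s)}\le\|A\|_\N\le\|A\|_{(s)},
\end{equation}
and $p=2|\N|$ satisfies $\log(pn)\le Ck\log n$. By Lemma \ref{lem:vij}, multiplying $\|G\|_\N$ by $1+O(1/n)$ changes its distribution function by at most $Ckn^{-1}\log n$. Up to this error, it suffices to compare $\|W\|_\N$ and $\|W^*\|_\N$ with $\|G\|_\N$.

\textbf{Step II.} Let $Y_i\in\R^p$ have coordinates $\pm\{(u^\T U_i)^2-1\}$, $u\in\N$. Their $\psi_1$ norms are at most $C_K$, and the covariance has rank at most $d^2$. For $W$, apply Lemma \ref{lem:comp} with constant $\Xi_i$.

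For $W^*$, put $\bar\xi_i=\xi_i1\{|\xi_i|\le3\sqrt{\log n}\}$ and $\tau^2=\E\bar\xi_1^2=1-O(1/n)$. All the $\bar\xi_i$ equal $\xi_i$ outside an event of probability $O(1/n)$ that is independent of the data. Apply Lemma \ref{lem:comp} to $\bar\xi_iY_i/\tau$, with $\Xi_i=U_i$ and $B=C_K\sqrt{\log n}$. The factor $\tau$ is absorbed as in Step I.

In both cases the distance to $G_{\max}$ is at most
\begin{equation}\label{eq:red}
C\cL(\|G\|_\N,\delta)+\frac{Ck\log n}{n},\qquad
\delta=C_K\log^{7/2}n\,\bigg[\frac k{\sqrt n}+\min\Big\{\frac d{\sqrt n},\Big(\frac kn\Big)^{1/4}\Big\}\bigg].
\end{equation}

\textbf{Step III.} Let $P_J$ be the projection onto $E_J$. We have
\[
\E\,{\rm tr}\,G_J^2=\E|P_JU|^4-s\ge s^2-s,
\]
so $\E\|G_J\|^2\ge s-1$. The first and second moments of the norm of a Gaussian vector are comparable. Hence $\mu=\E\|G\|_\N\ge c\sqrt s$.

Let $\sigma_*^2=\max_{u\in\N}{\rm Var}(u^\T Gu)\le C_K$. Gaussian concentration gives
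\begin{equation}\label{eq:low}
\P(\|G\|_\N\le\mu/2)\le\exp\{-\mu^2/(8\sigma_*^2)\}.
\end{equation}
Either this is at most $1/n$, or $\sigma_*\ge\mu/\sqrt{8\log n}$. In both cases Lemma \ref{lem:vij} yields
\begin{equation}\label{eq:crude}
\cL(\|G\|_\N,\delta)\le C\delta\,ks^{-1/2}\log^{3/2}n+1/n .
\end{equation}
In proving \eqref{eq:sparse} we may assume $k^3\le n$, since otherwise the bound exceeds one. Then $k/\sqrt n\le(k/n)^{1/4}$, and \eqref{eq:sparse} follows from \eqref{eq:red} and \eqref{eq:crude}.

Now let $s\ge d/2$ and $r=d-s+1$. We may assume $d\le n$ and take $\delta=C_Kd\,n^{-1/2}\log^{7/2}n$. If $r\ge\sqrt d$, or if $d\le C_K\log n$, then \eqref{eq:crude} already gives \eqref{eq:dense}.

Otherwise the probability in \eqref{eq:low} is at most $1/n$. Apply Theorem \ref{thm:anti} to the $\binom ds$ matrices $G_J$, for which $L\le Cr\log n$. It shows that the density of $\log G_{\max}$ is at most $C(dr)^{2/3}\log^{4/3}n$. By \eqref{eq:net},
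\[
\cL(\|G\|_\N,\delta)\le C(dr)^{2/3}\log^{4/3}n\,\Big(\frac\delta{\sqrt d}+\frac1n\Big)+\frac1n .
\]
This proves \eqref{eq:dense}, of which \eqref{eq:roy} is the case $r=1$. Theorem \ref{thm:boot} follows from the triangle inequality. \qed

\subsubsection{Proof of Theorem \ref{thm:anti}}

Write the $G_J$ as linear functions of $g\sim N(0,I_N)$. We use the following lemma, proved in Section \ref{sec:supp}. The lemma and the argument below hold verbatim for $\|\cdot\|_+$, which is convex and positively homogeneous.

\begin{lemma}\label{lem:ent}
Let $A$ be a symmetric $s\times s$ matrix depending linearly on $g$, and let $\beta>0$. Let $\omega\ge0$ be a log-concave function of $g$ that vanishes when $\|A\|>3$. Suppose that $\psi=\omega e^{\beta\|A\|}\le1$ and $a=\E\psi>0$, and put $\Lambda=\log(1/a)$. Then, for every integer $q\ge1$,
\[
\E\{(|g|^2-N)\psi\}\le Ca\Big\{\Lambda+\sqrt{sq\Lambda}+\log(2s)\sqrt{s\beta/q}\Big\}.
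\]
\end{lemma}

Put $I_0=L+(sL\log2s)^{2/3}$. Suppose that a closed interval of length $\epsilon>0$ contains $\log F$ with probability $P$, where
\begin{equation}\label{eq:heavy}
\epsilon I_0\le\alpha P
\end{equation}
and $\alpha$ is a small absolute constant. We shall find an interval of about twice the length with about twice the probability. After rescaling, the interval is $[0,\epsilon]$.

\textbf{Step I.} Set $\eta=\sqrt P/100$, $\Lambda_0=\log\{M/(\eta P)\}$ and $\beta=\Lambda_0/(\eta\epsilon)$. Define
\[
V=\sum_J\exp\{\beta(\|G_J\|-1+\eta\epsilon)\},\qquad \psi=\frac V{1+V}\,1\{F\le e^\epsilon\}.
\]
If $1\le F\le e^\epsilon$, then $\psi\ge1-\eta$. If $F\le e^{-3\eta\epsilon}$, then $F\le1-2\eta\epsilon$ and $\psi\le Me^{-\Lambda_0}=\eta P$. Hence $a(u)=\E\psi(e^{-u}g)$ satisfies
\begin{equation}\label{eq:sand}
a(0)\ge(1-\eta)P,\qquad a(u)\le\P(u-3\eta\epsilon<\log F\le u+\epsilon)+\eta P .
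\end{equation}
Differentiating the Gaussian density gives $-a'(u)=\E\{(|g|^2-N)\psi(e^{-u}g)\}$.

\textbf{Step II.} Since $\log(1+V)$ is convex, we can write $\psi=\sum_J\omega e^{\beta\|G_J\|}$ with the log-concave function
\[
\omega=e^{-\beta(1-\eta\epsilon)}(1+V)^{-1}1\{F\le e^\epsilon\}.
\]
Apply Lemma \ref{lem:ent} to each summand, evaluated at $e^{-u}g$, with $q=\lceil(\eta\epsilon)^{-1/2}\log2s\rceil$. Let $a_J$ be the means of the summands. As long as $a=a(u)\ge P/2$, Jensen's inequality gives
\[
\sum_Ja_J\log(1/a_J)\le a\log(M/a)\le a\Lambda_0,\qquad \sum_Ja_J\sqrt{\log(1/a_J)}\le a\sqrt{\Lambda_0}.
\]
Therefore
\[
-a'(u)/a(u)\le C\big\{\Lambda_0+(s\Lambda_0\log2s)^{1/2}(\eta\epsilon)^{-1/4}\big\}.
\]
Using $\Lambda_0\le CL\log(e/P)$ and \eqref{eq:heavy}, we obtain
\[
-\epsilon\,a'(u)/a(u)\le C\log(e/P)\big\{\epsilon I_0+(\epsilon I_0)^{3/4}P^{-1/8}\big\}\le C\alpha^{3/4}P^{5/8}\log(e/P)\le\eta ,
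\]
if $\alpha$ is small enough. By continuity, $a(u)\ge(1-\eta)e^{-2\eta}P\ge(1-3\eta)P$ for $0\le u\le2\epsilon$. Taking $u=(1+3\eta)\epsilon$ in \eqref{eq:sand} shows that
\[
\P\{0\le\log F\le(2+3\eta)\epsilon\}\ge(2-4\eta)P .
\]

\textbf{Step III.} In passing to the new interval, the probability is multiplied by at least $1.9$, and the ratio of length to probability by at most $e^{4\eta}$. Probabilities never exceed one. So along any sequence of such steps, $\sum\eta\le100^{-1}\sum_{j\ge0}1.9^{-j/2}<1/25$, and the ratio never doubles.

If some interval had $\epsilon I_0\le\alpha P/2$, then \eqref{eq:heavy} would persist and the step could be repeated forever. This is impossible. Hence every interval satisfies $P\le2\epsilon I_0/\alpha$. \qed

\subsubsection{Proof of Theorem \ref{thm:lower}}

(i) Here $G$ is a GOE matrix. Pass to a subsequence along which $d^{7/6}/\sqrt n\to a\in(0,\infty]$, and put $t=2\sqrt d+xd^{-1/6}$. By Lemma \ref{lem:tw} and the symmetry of $G$,
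\[
\P(\hat Q_{\max}>t)-\P(G_{\max}>t)\ge1-F_1(x-a)-2\{1-F_1(x)\}-o(1).
\]
If $a=\infty$, let $x\to\infty$. If $a<\infty$, the limit on the right is positive for some $x$. Otherwise $1-F_1(ja)\ge2^{-j}\{1-F_1(0)\}$ for all $j\ge1$, which contradicts the tail of $F_1$.

(ii) Let $U=R(\cos\vartheta,\sin\vartheta)$, where $\vartheta$ is uniform and $R^2/2=1+(\varepsilon-1/n)\log n$ with an independent Bernoulli$(1/n)$ variable $\varepsilon$. Assumption \ref{as} holds with $K\le C$. Splitting $W$ into its scalar and traceless parts gives $\hat Q_{\max}=|T|+|V|$, where
\[
T=\frac{\log n}{\sqrt n}\Big(\sum_j\varepsilon_j-1\Big),\qquad V=\frac1{\sqrt n}\sum_j\frac{R_j^2}2e^{2\mathrm i\vartheta_j}.
\]
Likewise $G_{\max}=|T'|+|V'|$, where $T'$ and $V'$ are independent Gaussian counterparts of $T$ and $V$. Let $\phi(x)=e^{-x^2}$. Then
\[
\E\phi(|T|+|V|)=\E\phi(|V|)+\E\{|T|\phi'(|V|)\}+O(n^{-1}\log^2n),
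\]
and the same expansion holds for $(T',V')$. Since $\E R^6=O(1)$, Lindeberg's method gives $\E\phi(|V|)-\E\phi(|V'|)=O(n^{-1/2})$.

The variable $\sum_j\varepsilon_j$ has bounded variance and converges to a Poisson$(1)$ variable, whose mean absolute deviation is $2/e$. Conditionally on the $\varepsilon_j$, the variable $V$ converges to a standard complex normal variable $V_\infty$. Consequently
\[
\E\phi(\hat Q_{\max})-\E\phi(G_{\max})=\frac{\log n}{\sqrt n}\Big\{\big(2/e-\sqrt{2/\pi}\big)\E\phi'(|V_\infty|)+o(1)\Big\}.
\]
The leading coefficient is nonzero, and the left side is at most $d_{\rm K}(\hat Q_{\max},G_{\max})$ in absolute value. \qed

\subsubsection{Proof of Theorem \ref{thm:app}}

(i) Take $\N$ and $\delta=C_Kd\,n^{-1/2}\log^{7/2}n$ as in the proof of Theorem \ref{thm:main} with $s=d$. We have $\E\|G\|\le C_K\sqrt d$. By Theorems \ref{thm:main} and \ref{thm:boot}, each $A\in\{G,W,W^*\}$ therefore satisfies $\|A\|\le\sqrt n$ with probability tending to one. On that event,
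\[
0\le\lambda_{\max}(A)-\max_{u\in\N}u^\T Au\le2/\sqrt n\le\delta .
\]
Repeat Step II of that proof with only the coordinates carrying a plus sign. It remains to show that $\cL(\lambda_{\max}(G),2\delta)\to0$.

The variables $\lambda_{\max}(G)$ and $-\lambda_{\min}(G)$ have the same law and variance at most $C_K$, and their maximum has mean at least $c\sqrt d$. So, with probability tending to one, $\lambda_{\max}(G)=\|G\|_+\ge c\sqrt d$. Theorem \ref{thm:anti} gives
\[
\cL(\lambda_{\max}(G),2\delta)\le C\delta\,d^{-1/2}(d\log2d)^{2/3}+o(1)=o(1).
\]
Changing signs handles $\lambda_{\min}$.

(ii) Given the data, $\lambda_{\max}(W^*)$ and $-\lambda_{\min}(W^*)$ have the same law. Hence $\rho(\lambda_{\max})+\rho(\lambda_{\min})\ge d_{\rm K}(\lambda_{\max}(W),-\lambda_{\min}(W))$. By Lemma \ref{lem:tw}, the right side equals $\sup_x\{F_1(x+a_n)-F_1(x-a_n)\}+o(1)$, where $a_n=d^{7/6}/\sqrt n$ is bounded away from zero. \qed

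\subsection{Proofs of the supporting lemmas}\label{sec:supp}

\subsubsection{Proof of Lemma \ref{lem:ent}}

\textbf{Step I: the Lanczos error.} For a unit vector $\theta\in\R^s$, let $A^{(l)}$ be the compression of $A$ to ${\rm span}(\theta,A\theta,\dots,A^{l-1}\theta)$. For fixed $A$ and uniformly distributed $\theta$,
\begin{equation}\label{eq:lan}
\E_\theta\big(\|A\|-\|A^{(l)}\|\big)\le C\|A\|\,l^{-2}\log^2(2s).
\end{equation}
This is the estimate of \cite{KW}, and we include the short argument.

It suffices to treat $\lambda_{\max}$ for $\pm A$, with $\|A\|=1$. Put $r=\lambda_{\max}(A^{(l)})$ and $\epsilon=\lambda_{\max}(A)-r\le2$. Let $w$ be the squared inner product of $\theta$ with a top eigenvector of $A$. If $l>s$, the span is invariant and $\epsilon=0$ almost surely.

For $l\le s$, put $x=T_{l-1}(I+A-rI)\theta$, where $T_{l-1}$ is the Chebyshev polynomial. Then $x^\T(A-rI)x\le0$. In this quadratic form, the eigenvalues below $r$ contribute at least $-2$. Thus $w\epsilon\,T_{l-1}(1+\epsilon)^2\le2$. Since $T_{l-1}(1+\epsilon)\ge(1+\sqrt\epsilon)^{l-1}/2$, either $\epsilon\le l^{-2}$ or $(l-1)\sqrt\epsilon\le C\log(8s^2/w)$. Finally $\E\log^2(1/w)\le C\log^2(2s)$, and \eqref{eq:lan} follows.

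\textbf{Step II: adaptive coordinates.} Fix $\theta$. Once $A^{l-1}\theta$ is known, the $s$ entries of $A^l\theta$ are known linear forms in $g$. List these forms for $l=1,2,\dots$ and orthonormalize them in order. Whenever a form lies in the span of the earlier vectors, use instead the first standard basis vector outside that span.

This produces an orthonormal basis $e_1,\dots,e_N$ and coordinates $\zeta_i=e_i^\T g$. Put $\cH_i=\sigma(\zeta_1,\dots,\zeta_{i\wedge N})$. Then $e_i$ is $\cH_{i-1}$-measurable, and given $\cH_{i-1}$ the component of $g$ orthogonal to $e_1,\dots,e_{i-1}$ is standard Gaussian. Moreover, $|g|^2=\sum_i\zeta_i^2$, and $\|A^{(l)}\|$ is $\cH_{sl}$-measurable.

\textbf{Step III: entropy.} Let $\gamma$ be the law of $g$, and let $\mu\propto\psi\gamma$ and $\nu\propto\omega\gamma$ be probability measures. Denote by $\mu_i,\nu_i$ the corresponding conditional laws of $\zeta_i$ given $\cH_{i-1}$. Put
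\[
\kappa_i=\E_\mu\KL(\mu_i\,\|\,N(0,1)),\qquad \kappa_i'=\E_\mu\KL(\mu_i\,\|\,\nu_i).
\]
By Lemma \ref{lem:lc}, $\nu_i$ has a log-concave density with respect to $N(0,1)$. The same lemma bounds the squared mean of $\mu_i$ by $2\KL(\mu_i\|N(0,1))$. It also bounds the standard deviation of $\mu_i$ by $1+\sqrt{2\KL(\mu_i\|\pi)}$, for both $\pi=N(0,1)$ and $\pi=\nu_i$. Taking expectations gives
\begin{equation}\label{eq:coord}
\E_\mu\zeta_i^2-1\le4\kappa_i+3\sqrt{\min(\kappa_i,\kappa_i')}.
\end{equation}
The chain rule for relative entropy gives $\sum_i\kappa_i=\KL(\mu\|\gamma)\le\Lambda$. It also gives
\[
\sum_{i>sl}\kappa_i'=\E_\mu\Big\{\beta\|A\|-\log\E_\nu\big(e^{\beta\|A\|}\mid\cH_{sl}\big)\Big\}\le\beta\,\E_\mu\big(\|A\|-\|A^{(l)}\|\big),
\]
because $\|A\|\ge\|A^{(l)}\|$ and the latter is $\cH_{sl}$-measurable.

Now average over $\theta$, on which $\mu$ does not depend. By the Cauchy--Schwarz inequality and \eqref{eq:lan},
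\[
\sum_{i\le sq}\sqrt{\kappa_i}\le\sqrt{sq\Lambda},\qquad
\E_\theta\sum_{sl<i\le2sl}\sqrt{\kappa_i'}\le C\log(2s)\sqrt{s\beta/l}.
\]
Sum the second bound over $l=q,2q,4q,\dots$ and use \eqref{eq:coord}. \qed

\subsubsection{Proof of Lemma \ref{lem:comp}}

Put $b=C_1Bn^{-1/2}\log n$, with $C_1$ a large absolute constant, and $\beta=1/(12b)$. Taking $C_0$ large ensures $\beta\delta\ge\ell$. Define
\[
h(x)=\pi_0(x)=\Big(1+\sum_{j\le p}e^{\beta x_j}\Big)^{-1},\qquad \pi_j=e^{\beta x_j}\pi_0,\qquad h_j=-\partial_jh=\beta\pi_0\pi_j .
\]
Each $h_j$ is log-concave, $\|\nabla\log h_j\|_1\le3\beta$, and $\sum_jh_j=\beta h(1-h)$. For real $m\ge0$, put
\[
H_m(x)=\E h(x+\sqrt{m/n}\,Z),\qquad f_{m,j}=-\partial_jH_m,\qquad f_m=\sum_jf_{m,j}\le\beta .
\]
Then $f_{m,j}$ is log-concave by Lemma \ref{lem:lc}, and $\|\nabla\log f_{m,j}\|_1\le3\beta$.

\textbf{Step I: a pointwise expansion.} Let $R_m^H(x;y)=H_m(x+y)-H_m(x)-\partial_yH_m(x)$, and define $R_m^f$ in the same way from $f_m$. Put
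\[
I_m(x;y)=\sum_j\frac{(\partial_yf_{m,j})^2}{f_{m,j}}(x),\qquad\Theta_m=I_m-R_m^f .
\]
We claim that, for $\|y\|_\infty\le b$,
\begin{equation}\label{eq:point}
0\le\Theta_m\le Cf_m,\qquad \big|R^H_m-\tfrac12\partial_y^2H_m\big|\le b\,\Theta_m,\qquad |R_m^H|/b+|R_m^f|\le C\sqrt{f_m\Theta_m}.
\end{equation}

Let $\lambda_j(u)=\log f_{m,j}(x+uy)$ for $0\le u\le1$. This function is concave and $|\lambda_j'|\le1/4$. Put
\[
I=\sum_je^{\lambda_j}(\lambda_j')^2,\qquad J=-\sum_je^{\lambda_j}\lambda_j''\ge0 .
\]
At the point $x+uy$ we have
\[
\partial_y^2f_m=I-J,\qquad |\partial_y^2H_m|\le b\sqrt{f_mI},\qquad |\partial_y^3H_m|\le b(I+J),\qquad I'\le(I+J)/2 .
\]
Let $E=\int_0^1(1-u)(I+J)\,du$. Integration by parts gives
\[
E=2\int_0^1(1-u)I\,du-R_m^f=I(0)+\int_0^1(1-u)^2I'\,du-R_m^f\le\Theta_m+E/2 .
\]
Thus $0\le E\le2\Theta_m$. Also $I(0)\le f_m(x)/16$, and $f_m(x+uy)$ is within a factor $e^{1/4}$ of $f_m(x)$. These facts and Taylor's formula give \eqref{eq:point}.

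\textbf{Step II: Gaussian estimates.} Let $z=Z/\sqrt n$. For integers $m\ge0$, and $m\ge1$ in \eqref{eq:g2} and \eqref{eq:g3},
\begin{align}
f_\tau&\le2f_{m+1}\qquad(m\le\tau\le m+1),\label{eq:g1}\\
\E I_m(x;z)&\le Cm^{-1}\{\ell f_m(x)+\beta n^{-10}\},\label{eq:g2}\\
f_m-f_{m+1}&\le Cm^{-1}\sqrt{N\log n}\,f_m+\beta n^{-10},\label{eq:g3}\\
|H_{m+1}-H_m|&\le CB\,\frac{\sqrt{m+1}-\sqrt m}{\sqrt n}\big(\sqrt\ell\,f_{m+1}+\beta n^{-10}\big).\label{eq:g4}
\end{align}

For \eqref{eq:g1}, use the identity
\[
h_j(x+v)/h_j(x)=e^{\beta v_j}\Big\{\pi_0(x)+\sum_{i\ge1}\pi_i(x)e^{\beta v_i}\Big\}^{-2}
\]
with $v=\sqrt{m+1-\tau}\,z$. By Jensen's inequality, its mean is at least $\exp(-\beta^2\max_i\Gamma_{ii}/n)\ge1/2$.

Next write $Z=\Gamma_0g$ with $g\sim N(0,I_N)$. Let $\bar g_j$ be the mean of $g$ under the density $h_j(x+\sqrt m\,z)/f_{m,j}(x)$, which is at most $\beta/f_{m,j}(x)$. Gaussian integration by parts and Lemma \ref{lem:lc} give
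\[
\E I_m(x;z)=\frac1m\sum_jf_{m,j}|\bar g_j|^2\le\frac2m\sum_jf_{m,j}\log(\beta/f_{m,j}).
\]
Now \eqref{eq:g2} follows from $u\log(1/u)\le u\log(1/u_0)+u_0$ with $u_0=1/(pn^{10})$.

For \eqref{eq:g3}, note that
\[
f_m-f_{m+1}=\E\big[\beta\{h(1-h)\}(x+\sqrt m\,z)\{1-r(g)\}\big],
\]
where $r$ is the density of $N(0,(1+1/m)I_N)$ with respect to $N(0,I_N)$. Let $u=10\log n$. Outside an event of probability $e^{-u}$ we have $|g|^2\ge N-2\sqrt{Nu}$. Then $\log r\ge-\sqrt{Nu}/m-N/(4m^2)$, and hence $1-r\le2\sqrt{Nu}/m$.

For \eqref{eq:g4}, integrate
\[
\partial_\tau H_\tau=-\frac1{2\sqrt{\tau n}}\sum_j\E\{Z_jh_j(x+\sqrt\tau z)\}.
\]
Split each expectation at $|Z_j|=CB\sqrt\ell$, and use $h_j\le\beta$ and \eqref{eq:g1}.

\textbf{Step III: truncation.} Let $v$ be $Y_i/\sqrt n$ or $z$. Put
\[
\bar v_j=v_j1\{|v_j|\le b/2\}-\E[v_j1\{|v_j|\le b/2\}\mid\Xi_i],
\]
with no conditioning in the case of $z$. Then $\|\bar v\|_\infty\le b$. For large $C_1$ we have $\beta\|v_j-\bar v_j\|_{L^2}\le n^{-12}$ and $\E e^{2\beta|v_j|}\le2$. From $h(x+v)=\pi_0(x)/\{\pi_0(x)+\sum_j\pi_j(x)e^{\beta v_j}\}$ we get, uniformly in $x$,
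\begin{equation}\label{eq:trunc}
\E|h(x+v)-h(x+\bar v)|\le2\sum_j\pi_j(x)\,\E|e^{\beta v_j}-e^{\beta\bar v_j}|\le Cn^{-10}.
\end{equation}
The same bound follows for $H_m$ and $f_m/\beta$.

The entries of ${\rm Cov}(\bar v)-\Gamma/n$ are $O(\beta^{-2}n^{-10})$. The coefficients of the quadratic forms $y\mapsto\partial_y^2H_m$ and $y\mapsto I_m$ have absolute sums $O(\beta^2)$ and $O(\beta^3)$. So, by \eqref{eq:point},
\begin{equation}\label{eq:drift}
|\E H_m(x+y_i)-H_{m+1}(x)|\le b\,\E\Theta_m(x;y_i)+b\,\E\Theta_m(x;\bar z)+Cn^{-10},
\end{equation}
where $y_i$ is the truncation of $Y_i/\sqrt n$. Put $w_m=\min(1,\ell/m)$, with $w_0=1$. By \eqref{eq:g1}, \eqref{eq:g2} and the bound $I_m\le f_m/16$,
\begin{equation}\label{eq:fish}
\E I_m(x;y_i)+\E I_m(x;\bar z)\le Cw_mf_{m+1}(x)+C\beta n^{-10}.
\end{equation}

\textbf{Step IV: the Lindeberg path.} Let $\cF_i=\sigma(\Xi_1,\dots,\Xi_i)$, and let $\chi(u)=\delta^{-2}(\delta-|u|)_+$. For a function $\phi$ on $\R^p$, put
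\[
[\phi]_i(t)=\int\chi(u)\,\E\big\{\phi(y_1+\dots+y_i-(t+u)\one)\mid\cF_i\big\}\,du .
\]
The function $\Phi_i=[H_{n-i}]_i$ is a random distribution function, with density $\Phi_i'=[f_{n-i}]_i$. With $q=\lceil4\log n\rceil$ and $\cL=\cL(\max_jZ_j,\delta)$, define
\[
\varrho=\sup_t\max_i\|\Phi_i(t)-\Phi_0(t)\|_{L^q},\qquad A=(\cL+\varrho)/\delta .
\]

Fix $t$, and put $f_i^*=\{\Phi_i(t+2\delta)-\Phi_i(t-2\delta)\}/\delta$ and $f^*=\max_if_i^*$. By monotonicity,
\begin{equation}\label{eq:win}
\Phi_i'(t)\le\frac1\delta\int_{-\delta}^\delta\E\big\{f_{n-i}(y_1+\dots+y_i-(t+u)\one)\mid\cF_i\big\}\,du\le f_i^* .
\end{equation}
Now $\Phi_0$ is the distribution function of $\beta^{-1}\log\sum_je^{\beta Z_j}$ plus independent noise, and this variable is within $\delta$ of $\max_jZ_j$. Hence $\|f_i^*\|_{L^q}\le CA$. Since $(n+1)^{1/q}\le C$, also $\|f^*\|_{L^q}\le CA$.

From now on $m=n-i$, and all functions are evaluated at $t$. Put
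\[
\theta_i=[\E\Theta_m(\cdot\,;y_i)]_{i-1},\qquad\theta_i'=[\E\Theta_m(\cdot\,;\bar z)]_{i-1},\qquad\eta_i=[f_m-f_{m+1}]_{i-1}.
\]
The first two are nonnegative. By \eqref{eq:trunc}--\eqref{eq:fish} and the definition of $\Theta_m$,
\begin{align}
|\E(\Phi_i\mid\cF_{i-1})-\Phi_{i-1}|&\le b(\theta_i+\theta_i')+Cn^{-10},\label{eq:a1}\\
\theta_i'&\le Cw_mf^*+\eta_i+C\beta n^{-10},\label{eq:a2}\\
\theta_i&\le Cw_mf^*+\eta_i+\Phi_{i-1}'-\E(\Phi_i'\mid\cF_{i-1})+C\beta n^{-10}.\label{eq:a3}
\end{align}

We bound $\sum_i\eta_i$ in two ways. The first uses \eqref{eq:g3} and \eqref{eq:g1}, together with $f_0-f_1\le f_0$. For the second, integrate by parts in $u$, which replaces $f_m-f_{m+1}$ by $H_m-H_{m+1}$ and $\chi$ by $-\chi'$. Then use $|\chi'|\le\delta^{-2}$, \eqref{eq:g4} and \eqref{eq:win}. Since $\sum_mw_m\le C\ell\log n$ and $B/\delta\le\sqrt n$, we obtain
\begin{equation}\label{eq:D}
f^*\sum_mw_m+\sum_i\eta_i\le CDf^*+C\beta n^{-9},\qquad D=\ell\log n+\min\big\{\sqrt N\log^{3/2}n,\ B\sqrt\ell/\delta\big\}.
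\end{equation}

Let $M^H$ and $M^f$ be the martingale parts of $(\Phi_i/b)$ and $(\Phi_i')$, and put $\mathcal T=\sum_i\theta_i$. Because $\E(y_i\mid\Xi_i)=0$, their increments involve only the remainders $R_m^H/b$ and $R^f_m$. By \eqref{eq:point}, \eqref{eq:g1} and the Cauchy--Schwarz inequality, the $i$th increments are at most $Cf^*_{i-1}$ in absolute value and have conditional variance at most $Cf_{i-1}^*\theta_i$. Lemma \ref{lem:burk} gives, for every $i$,
\begin{equation}\label{eq:mart}
\|M_i^H\|_{L^q}+\|M_i^f\|_{L^q}\le Cq\big\{(A\|\mathcal T\|_{L^q})^{1/2}+A\big\}\le\tfrac12\|\mathcal T\|_{L^q}+Cq^2A .
\end{equation}

On summing \eqref{eq:a3}, the terms involving $\Phi'$ add up to $\Phi_0'-\Phi_n'+M_n^f\le f^*+M_n^f$. As $q^2\le CD$, it follows from \eqref{eq:D} and \eqref{eq:mart} that
\[
\|\mathcal T\|_{L^q}\le CDA+C\beta n^{-9}.
\]
By \eqref{eq:a2}, the same bound holds for $\sum_i\theta_i'$. Inserting these bounds in \eqref{eq:a1} and \eqref{eq:mart} gives
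\[
\varrho\le\frac{CbD}{\delta}(\cL+\varrho)+Cn^{-9}.
\]
For large $C_0$, the definition of $\delta$ makes $CbD/\delta\le1/2$. Therefore $\varrho\le\cL+Cn^{-9}$.

\textbf{Step V: removing the smoothing.} Define $\tilde\Phi$ like $\Phi_n$, with $S$ in place of $y_1+\dots+y_n$. Replacing one summand at a time in \eqref{eq:trunc} gives $\E|\tilde\Phi(t)-\Phi_n(t)|\le Cn^{-9}$. By Markov's inequality, for each $t$,
\[
\P\{|\tilde\Phi(t)-\Phi_0(t)|>e\varrho+C/n\}\le2n^{-4}.
\]
Take a union bound over the quantiles of $\Phi_0$ of orders $1/n,\dots,(n-1)/n$, and use monotonicity. With probability at least $1-1/n$, we get $\sup_t|\tilde\Phi(t)-\Phi_0(t)|\le e\varrho+C/n$. Finally, $\beta\delta\ge\log(pn)$ implies
\[
1\{\max_jx_j\le t-2\delta\}-\frac1n\le\int\chi(u)h(x-(t+u)\one)\,du\le1\{\max_jx_j\le t+2\delta\}+\frac1n .
\]
Applying this to $S$ and to $Z$ costs a further $C\cL+C/n$. \qed

\subsection{Auxiliary lemmas}

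The first lemma combines Pr\'ekopa's theorem with the Poincar\'e and transportation inequalities for strongly log-concave measures; see \cite{Pre} and \cite[Chapters 4 and 9]{BGL}.

\begin{lemma}\label{lem:lc}
If $\omega(x,y)$ is log-concave and $g$ is Gaussian, then $x\mapsto\E\omega(x,g)$ is log-concave. If $\pi$ has a log-concave density with respect to $N(0,I_N)$, then ${\rm Cov}(\pi)\preceq I_N$, and the quadratic Wasserstein distance satisfies $W_2^2(\mu,\pi)\le2\KL(\mu\|\pi)$ for every probability measure $\mu$.
\end{lemma}

The next lemma is from \cite[Section 2.2]{Vij}.

\begin{lemma}\label{lem:vij}
Let $Z\in\R^p$, $p\ge3$, be a centered Gaussian vector whose largest coordinate variance is $\sigma_*^2>0$. Then $\max_j|Z_j|$ has a density bounded at $t$ by $4\log(2p)/\max(\sigma_*,t)$.
\end{lemma}

The following form of Burkholder's inequality is in \cite{Hit}.

\begin{lemma}\label{lem:burk}
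If $\Delta_i$ are martingale differences with respect to $(\cF_i)$ and $q\ge2$, then
\[
\Big\|\sum_i\Delta_i\Big\|_{L^q}\le Cq\bigg(\Big\|\Big\{\sum_i\E(\Delta_i^2\mid\cF_{i-1})\Big\}^{1/2}\Big\|_{L^q}+\big\|\max_i|\Delta_i|\big\|_{L^q}\bigg).
\]
\end{lemma}

The last lemma collects, in our normalization, results of \cite{TW,RRV} for the GOE and of \cite{ElK,Paul} for Wishart matrices.

\begin{lemma}\label{lem:tw}
Let $U\sim N(0,I_d)$, $d\to\infty$ and $d=o(n)$. Each of
\[
d^{1/6}\{\lambda_{\max}(G)-2\sqrt d\},\quad d^{1/6}\Big\{\lambda_{\max}(W)-2\sqrt d-\frac d{\sqrt n}\Big\},\quad d^{1/6}\Big\{-\lambda_{\min}(W)-2\sqrt d+\frac d{\sqrt n}\Big\}
\]
converges in law to the Tracy--Widom distribution $F_1$. This distribution is continuous, and $\log\{1-F_1(x)\}\sim-\frac23x^{3/2}$ as $x\to\infty$.
\end{lemma}

\begin{thebibliography}{99}\small

\bibitem{BGL} Bakry, D., Gentil, I. and Ledoux, M. (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.

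\bibitem{BDER} Bubeck, S., Ding, J., Eldan, R. and R\'acz, M. (2016). Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms} \textbf{49} 503--532.

\bibitem{Cha} Chatterjee, S. (2019). A general method for lower bounds on fluctuations of random variables. \emph{Ann. Probab.} \textbf{47} 2140--2171.

\bibitem{CCKK22} Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} \textbf{50} 2562--2586.

\bibitem{CCKK26} Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

\bibitem{DM} Dewan, V. and Muirhead, S. (2023). Upper bounds on the one-arm exponent for dependent percolation models. \emph{Probab. Theory Related Fields} \textbf{185} 41--88.

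\bibitem{ElK} El Karoui, N. (2003). On the largest eigenvalue of Wishart matrices with identity covariance when $n$, $p$ and $p/n\to\infty$. arXiv:math/0309355.

\bibitem{GZ} Gao, Z. and Zhang, W. (2026). Cubic-root Gaussian approximation under unrestricted covariance. arXiv:2608.30221.

\bibitem{Gie} Giessing, A. (2023). Gaussian and bootstrap approximations for suprema of empirical processes. arXiv:2309.01307.

\bibitem{HXZ} Han, F., Xu, S. and Zhou, W.-X. (2018). On Gaussian comparison inequality and its application to spectral analysis of large random matrices. \emph{Bernoulli} \textbf{24} 1787--1833.

\bibitem{Hit} Hitczenko, P. (1990). Best constants in martingale version of Rosenthal's inequality. \emph{Ann. Probab.} \textbf{18} 1656--1668.

\bibitem{Joh} Johnstone, I. M. (2001). On the distribution of the largest eigenvalue in principal components analysis. \emph{Ann. Statist.} \textbf{29} 295--327.

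\bibitem{KW} Kuczy\'nski, J. and Wo\'zniakowski, H. (1992). Estimating the largest eigenvalue by the power and Lanczos algorithms with a random start. \emph{SIAM J. Matrix Anal. Appl.} \textbf{13} 1094--1122.

\bibitem{Lop} Lopes, M. E. (2022). Improved rates of bootstrap approximation for the operator norm: a coordinate-free approach. arXiv:2208.03050.

\bibitem{LEM} Lopes, M. E., Erichson, N. B. and Mahoney, M. W. (2023). Bootstrapping the operator norm in high dimensions: error estimation for covariance matrices and sketching. \emph{Bernoulli} \textbf{29} 428--450.

\bibitem{LM} Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

\bibitem{OS} O'Donnell, R. and Servedio, R. A. (2007). Learning monotone decision trees in polynomial time. \emph{SIAM J. Comput.} \textbf{37} 827--844.

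\bibitem{Paul} Paul, D. (2012). Asymptotic distribution of the smallest eigenvalue of Wishart$(N,n)$ when $N,n\to\infty$ such that $N/n\to0$. In \emph{Nonparametric Statistical Methods and Related Topics}. World Scientific.

\bibitem{Pre} Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} \textbf{34} 335--343.

\bibitem{RRV} Ram\'irez, J., Rider, B. and Vir\'ag, B. (2011). Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} \textbf{24} 919--944.

\bibitem{TW} Tracy, C. A. and Widom, H. (1996). On orthogonal and symplectic matrix ensembles. \emph{Comm. Math. Phys.} \textbf{177} 727--754.

\bibitem{Vij} Vijaykumar, S. (2026). A scale-free density bound for Gaussian maxima. arXiv:2605.29066.

\bibitem{ZJY} Zhang, G., Jiang, D. and Yao, F. (2024). Universal bootstrap for spectral statistics: beyond Gaussian approximation. arXiv:2412.20019.

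\end{thebibliography}

\end{document}
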